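\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ulev}{ulev}
\DeclareMathOperator{\pl}{pl}
\DeclareMathOperator{\ad}{ad}

\title{On free products and commuting chains of locally nilpotent derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dasgupta and Gaifullin characterized the irreducible locally nilpotent derivations of rank $3$ of $k[x,y,z]$ as those which commute with no non-equivalent one. We strengthen non-commutation to freeness: the groups of exponentials attached to any two non-equivalent locally nilpotent derivations of rank $3$ generate their free product. This gives a characterization of rank $3$ in terms of free groups. For rank $2$ we obtain an exact formula for the universal level, which is the length of a shortest chain of commuting derivations leading to the given one. Every level $l\geqslant 3$ occurs in every dimension $n\geqslant 3$. Over $\bC$, the level can be computed by field operations and equality tests if and only if $n=3$.

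\smallskip\noindent
{\small {\bf Keywords}. Polynomial ring, locally nilpotent derivation, rank, free product, universal level.}

\smallskip\noindent
{\small {\bf 2020 MSC}. Primary: 14R10, 14R20; Secondary: 13N15, 20E06.}
\end{abstract}

\section{Introduction}

Throughout, $k$ is a field of characteristic zero, and $R^{[n]}$ stands for a polynomial algebra in $n$ variables over a ring $R$. A $k$-derivation $D$ of a $k$-algebra $B$ is {\it locally nilpotent} if each element of $B$ is killed by a power of $D$. The abbreviation LND will mean a {\it non-zero} locally nilpotent derivation. Two LNDs are {\it equivalent} if they have the same kernel, and an LND is {\it irreducible} if its image lies in no proper principal ideal. With an LND $D$ we associate the abelian group
$$U_D=\{\exp(\gamma D)\mid \gamma\in\Ker D\}\subseteq \Aut(B).$$
If $B=k^{[n]}$, the {\it rank} of $D$ is the least $r$ such that $D$ kills $n-r$ members of some coordinate system.

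By Rentschler's theorem, all LNDs of $k^{[2]}$ have rank $1$. In three variables the picture is much richer. Bass \cite{Ba} found a non-triangularizable LND of rank $2$, and Freudenburg \cite{F98} found an LND of rank $3$.

Dasgupta and Gaifullin \cite{DG} studied both ranks through commuting derivations. They proved that an irreducible LND of $k^{[3]}$ has rank $3$ exactly when it commutes with no non-equivalent LND; see also \cite{Ma,DK,St}. They also proved that an irreducible LND $D$ of $k^{[n]}$ of rank at most $2$ is reached from two partial derivatives by a chain of LNDs in which neighbours commute. The least length of such a chain is the {\it universal level} $\ulev(D)$. They characterized the levels $1$ and $3$ and gave examples of level $4$. They asked whether the level can exceed $4$, whether it can be computed, and whether a specific derivation has level $5$ \cite[Questions 3.22, 3.23, 4.17]{DG}.

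Our main result replaces non-commutation by the absence of all relations: {\it if $D$ and $E$ are non-equivalent LNDs of $k^{[3]}$ of rank $3$, then $U_D$ and $U_E$ generate their free product in $\Aut(k^{[3]})$} (Theorem~\ref{free}). No irreducibility, homogeneity or genericity is assumed. The theorem holds in every rank, provided that neither $D$ nor $E$ commutes with an LND non-equivalent to it. As a consequence, {\it an irreducible LND $D$ has rank $3$ if and only if, for every non-equivalent LND $E$, the automorphism $\exp D$ and its conjugate by $\exp E$ freely generate a free group of rank two} (Corollary~\ref{char}).

The closest earlier results are Stampfli's description of the centralizer of $\exp D$ \cite{St} and the Tits alternatives for groups generated by root subgroups \cite{AZ} and for the tame group in dimension three \cite{LP}. Note that the exponentials of large families of rank $3$ LNDs are wild \cite{Ku}. Our proof measures a degree function by the drop of degree in Jacobians. This quantity is familiar from the work of Shestakov, Umirbaev and Kuroda \cite{SU,Ku}, and is analogous to the thinness of Favre and Jonsson \cite{FJ}.

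We also answer the three questions on the universal level. For $n=3$ we show that $\ulev(D)-2$ is the largest number of steps taken by a Euclidean algorithm modulo a prime of $k[x]$, where $x$ is a variable killed by $D$ (Theorem~\ref{formula} and Corollary~\ref{alg}). The case of level $3$ is the triangularizability test of Barkatou, El Houari and El Kahoui \cite{BEE}, who also work prime by prime and then use the Chinese remainder theorem. Reduction of a pair of variables over a discrete valuation ring goes back to Sathaye \cite{Sa}, and related notions of length appear in \cite{Fu,Ed}. Every level $l\geqslant3$ occurs, and the candidate of \cite{DG} does have level $5$ (Example~\ref{all}). For $n\geqslant4$ the formula fails: we construct families $D_\lambda$ whose level depends on whether $\lambda$ is an integer (Theorem~\ref{four}). Hence over $\bC$ no algorithm exists for $n\geqslant 4$. Here an {\it algorithm} is a deterministic procedure which handles elements of $k$ by means of finitely many constants, field operations and equality tests.

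Section~\ref{rk3} is independent of Sections~\ref{chains} and~\ref{rk2}. What we leave open is stated in Remark~\ref{turing} and Question~\ref{open}.

\section{Preliminaries}

We refer to \cite{F} for the following facts. Let $D$ be an LND of a $k$-domain $B$ with kernel $A$. Then $A$ is factorially closed and algebraically closed in $B$. If $D(r)\in A\setminus\{0\}$, then $B\subseteq\Frac(A)[r]$, and the degree of $h\neq 0$ in $r$ equals $\deg_D h=\max\{m\mid D^mh\neq0\}$. If $r$ is a {\it slice}, that is, $D(r)=1$, then $B=A[r]$. Equivalent LNDs differ by a factor from $\Frac(A)$. The ideal $\pl(D)=A\cap D(B)$ of $A$ is the {\it plinth ideal}.

We start with two variables. We write $J(f,g)$ for the Jacobian determinant with respect to $y,z$.

\begin{thm}[Rentschler, Jung; see {\cite[Chapter 4]{F}}]\label{rent}
Let $K$ be a field of characteristic zero. Every LND of $K^{[2]}$ equals $P(f)\frac{\partial}{\partial g}$ in some coordinate system $\{f,g\}$. The group $\Aut_K(K^{[2]})$ is generated by affine and triangular automorphisms.
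\end{thm}

\begin{thm}[{\cite[Theorem 2.4]{DF}}]\label{df}
Let $R\supseteq\bQ$ be a UFD with field of fractions $K$. The irreducible $R$-LNDs of $R[y,z]$ are the derivations $J(f,\cdot)$, where $f\in R[y,z]$ is a variable of $K[y,z]$ with $\gcd(f_y,f_z)=1$. The kernel of such a derivation is $R[f]$.
\end{thm}

\begin{thm}[\cite{BD}]\label{res}
Let $R\supseteq\bQ$ be a Noetherian ring. If $f\in R[y,z]$ is a variable over the residue field of every prime ideal of $R$, then $f$ is a variable over $R$.
\end{thm}

Next we pass to three variables.

\begin{thm}\label{three}
Let $D$ be an LND of $k^{[3]}$ with kernel $A$. Then the following hold:
\begin{enumerate}
\item[\rm(i)] $A=k[f,g]=k^{[2]}$ {\rm(Miyanishi, see \cite[Theorem 5.1]{F})};
\item[\rm(ii)] $D_0=\Jac(f,g,\cdot)$ is an irreducible LND, and $D=dD_0$ with $d\in A$ {\rm\cite{D97}};
\item[\rm(iii)] the ideal $\pl(D)$ is principal {\rm\cite{Bo,DK}}.
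\end{enumerate}
\end{thm}

Following \cite{CE}, we call an LND $D$ {\it maximal} if every LND commuting with $D$ is equivalent to $D$.

\begin{thm}\label{dg}
Let $D$ be an LND of $B=k^{[3]}$ with kernel $A$, and let $\pl(D)=aA$.
\begin{enumerate}
\item[\rm(i)] $D$ is maximal if and only if $a$ is not a polynomial in a single variable of $A$ {\rm\cite[Proposition 4.1]{DG}}.
\item[\rm(ii)] If $D$ has rank $3$, then it is maximal {\rm\cite{Ma,DK}}. The converse holds for irreducible $D$ {\rm\cite[Theorem 4.5]{DG}}.
\item[\rm(iii)] If $D$ has rank $2$, then all variables of $B$ lying in $A$ generate the same subalgebra $k[x]$ {\rm(\cite{D96}, \cite[Corollary 4.4]{DG})}.
\end{enumerate}
\end{thm}

We end by recalling the universal level. Let $D$ be an irreducible LND of $k[x_1,\dots,x_n]$ which kills $R=k[x_3,\dots,x_n]$. A {\it full irreducible MC-chain} for $D$ is a sequence of irreducible $R$-LNDs $\partial_1=\frac{\partial}{\partial x_1}$, $\partial_2=\frac{\partial}{\partial x_2},\dots,\partial_l=D$ such that, for $i\geqslant 3$,
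\begin{equation}\label{mc}
h_i\partial_i=\sigma_i\partial_{i-1}+c_i\partial_{i-2},\qquad \sigma_i\in\Ker\partial_{i-1},\quad h_i,c_i\in R\setminus\{0\}.
\end{equation}
The number $\ulev(D)$ is the least $l$ over all such chains and all coordinate systems whose last $n-2$ members lie in $\Ker D$. An irreducible LND of rank $1$ is a partial derivative, so it has a slice and its universal level is $1$.

\section{Chains of commuting LNDs}\label{chains}

\subsection{The graph of variables}

Let $R\supseteq\bQ$ be a UFD with field of fractions $K$, and let $B=R[y,z]$. A {\it $K$-variable} is a variable of $K[y,z]$. We call $g$ a {\it partner} of $f$ if $K[f,g]=K[y,z]$. All other partners of $f$ then have the form $cg+P(f)$ with $c\in K^*$ and $P\in K[T]$.

Let $\Gamma$ be the graph whose vertices are the algebras $K[f]$, where $f$ is a $K$-variable, and in which $K[f]$ and $K[g]$ are adjacent when $f$ and $g$ are partners. It is connected by Theorem~\ref{rent}. We call $f\in B$ {\it primitive} if it is non-constant in $y,z$ modulo every prime element of $R$. Each vertex has a primitive generator, unique up to an affine change over $R$. The partial derivatives of a $K$-variable $f\in B$ have their greatest common divisor in $R$. So $J(f,\cdot)$ is irreducible exactly when $f$ is primitive. By Theorem~\ref{df}, the vertices of $\Gamma$ correspond to the irreducible $R$-LNDs of $B$, taken up to units.

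\begin{defn}
A vertex is {\it integral} if it is generated by a variable of $B$ over $R$. The {\it depth} $d_R(f)$ of a $K$-variable $f$ is the distance in $\Gamma$ from $K[f]$ to the set of integral vertices.
\end{defn}

\begin{lem}\label{level}
Let $R=k^{[n-2]}$ and let $D$ be an irreducible LND of $B$ of rank $2$ with kernel $R[f]$. The least length of a full irreducible MC-chain for $D$, over all coordinate systems of $B$ over $R$, is $d_R(f)+2$.
\end{lem}

\begin{proof}
By \eqref{mc} and induction, $\partial_{i-1}$ and $\partial_i$ commute and are not equivalent. If $K[g]$ is the kernel of $\partial_{i-1}$ in $K[y,z]$, then $\partial_i$ restricts to an LND of $K[g]$. So $\partial_i(g)\in K^*$, and a multiple of $g$ is a slice of $\partial_i$. Hence the two vertices are adjacent. The vertex of $\partial_2$ is integral, so $l-2\geqslant d_R(f)$.

Conversely, take a shortest path from an integral vertex $K[x_1]$ to $K[f]$, where $B=R[x_1,x_2]$, and put $K[x_2]$ in front of it. Primitive generators $g',g,g''$ of three consecutive vertices satisfy $g''=cg'+P(g)$. Thus $J(g'',\cdot)=P'(g)J(g,\cdot)+cJ(g',\cdot)$. Clearing denominators gives \eqref{mc}.
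\end{proof}

\subsection{Discrete valuation rings}

In this subsection $R=O$ is a discrete valuation ring with uniformizer $\pi$ and residue field $\kappa$. A bar denotes reduction modulo $\pi$.

\begin{lem}\label{sat}
Let $f\in B$ be a primitive $K$-variable. Then $f$ has a partner $g\in B$ with $\bar g\notin\kappa[\bar f]$. For any such $g$ the following hold:
\begin{enumerate}
\item[\rm(i)] every partner of $f$ in $B$ equals $cg+P(f)$ with $c\in O\setminus\{0\}$ and $P\in O[T]$;
\item[\rm(ii)] if $\bar f$ and $\bar g$ are algebraically independent, then $B=O[f,g]$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a partner $g\in B$ for which $J(f,g)\in O\setminus\{0\}$ has least order. If $\bar g=\bar P(\bar f)$, then $(g-P(f))/\pi$ contradicts this choice. For (i) and (ii), consider elements of $B$ whose reductions are linearly independent over $\kappa$. A $K$-linear combination of them lies in $B$ only if its coefficients lie in $O$. Apply this to $g,1,f,f^2,\dots$ and to the monomials in $f,g$, respectively.
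\end{proof}

\begin{defn}
A {\it descending chain of length $m\geqslant 0$} is a sequence $f_0,\dots,f_{m+1}$ in $B$ such that $B=O[f_m,f_{m+1}]$ and
$$f_{i-1}=c_if_{i+1}+P_i(f_i),\qquad c_i\in O\setminus\{0\},\quad P_i\in O[T],\quad\deg\bar P_i\geqslant2$$
for $1\leqslant i\leqslant m$, where $c_m\in\pi O$ if $m\geqslant1$.
\end{defn}

In such a chain $\bar f_m$ is a variable of $\kappa[y,z]$. Descending induction shows that
\begin{equation}\label{degs}
\bar f_{i-1}\in\kappa[\bar f_m],\qquad \deg\bar f_{i-1}=\deg\bar P_i\cdot\deg\bar f_i\qquad(1\leqslant i\leqslant m).
\end{equation}
The rings $C_i=O[f_i,f_{i+1}]$ satisfy $C_0\subseteq\dots\subseteq C_m=B$ and $K\otimes_O C_i=K[y,z]$. An affine change of $f_0$ over $O$ gives another descending chain. The next lemma allows more general changes.

\begin{lem}\label{pert}
Let $f_0,\dots,f_{m+1}$ be a descending chain, and let $g_0$ be a $K$-variable with $g_0-f_0\in\pi C_0$. Then $g_0$ begins a descending chain of length $m$.
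\end{lem}

\begin{proof}
Suppose that $i\leqslant m$ and that we have a $K$-variable $g_i\equiv f_i \bmod \pi C_i$. Apply Lemma~\ref{sat} to the polynomial ring $C_i$. It gives a partner $g\in C_i$ of $g_i$ whose class in $C_i/\pi C_i=\kappa[f_i,f_{i+1}]$ lies outside $\kappa[f_i]$. This class is transcendental over $\kappa[f_i]$, so $C_i=O[g_i,g]$. Hence $f_{i+1}$ is congruent modulo $\pi C_i$ to an element $g_{i+1}=\lambda g+P(g_i)$ with $\lambda\in O^*$ and $P\in O[T]$. We have $C_i=O[g_i,g_{i+1}]$. As $C_i\subseteq C_{i+1}$ for $i<m$, the construction continues up to $g_{m+1}$.

For $1\leqslant i\leqslant m$, the partner $g_{i-1}$ of $g_i$ lies in $C_i$. So $g_{i-1}=c_i'g_{i+1}+Q_i(g_i)$ with $c_i'\in O\setminus\{0\}$ and $Q_i\in O[T]$. Reduction modulo $\pi C_i$ gives $\bar c_i'=\bar c_i$ and $\bar Q_i=\bar P_i$.
\end{proof}

\begin{prop}\label{local}
Every primitive $K$-variable $f\in B$ begins a descending chain, and every such chain has length $d_O(f)$.
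\end{prop}

\begin{proof}
We first show, by induction on $m$, that two descending chains $(f_i)$ and $(g_i)$ with $f_0=g_0=f$, of lengths $m$ and $m'$, have $m=m'$. By \eqref{degs}, a chain has length $0$ if and only if $\bar f$ is a variable. So let $m,m'\geqslant1$. Both $\bar f_1$ and $\bar g_1$ have positive degree smaller than $\deg\bar f$. By Lemma~\ref{sat}, $g_1=cf_1+P(f)$, and comparison of degrees shows that $\bar P$ is constant and $c\in O^*$. Since $f\in C_1$, we get $c^{-1}(g_1-P(0))\equiv f_1\bmod\pi C_1$. By Lemma~\ref{pert}, $g_1$ begins a chain of length $m-1$. By induction, $m-1=m'-1$.

Now let $f=f_0$ begin a chain of length $m$, and let $g$ be a primitive partner of $f$. By Lemma~\ref{sat}, $g=cf_1+P(f_0)$ with coefficients in $O$. We may assume that $P(0)=0$. If $m=0$ and $c\in O^*$, then $g$ begins a chain of length $0$. Otherwise there are three cases.
\begin{enumerate}
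\item[(a)] $\deg\bar P\geqslant2$. Then $g,f_0,\dots,f_{m+1}$ is a descending chain of length $m+1$.
\item[(b)] $P\equiv\lambda T\bmod\pi$ with $\lambda\in O^*$. Replacing $f_0$ by $\lambda f_0+cf_1$ gives a descending chain with the same ring $C_0$. By Lemma~\ref{pert}, $g$ begins a chain of length $m$.
\item[(c)] $\bar P=0$. Then $c\in O^*$, so $m\geqslant1$, and $c^{-1}g\equiv f_1\bmod\pi C_1$. By Lemma~\ref{pert}, $g$ begins a chain of length $m-1$.
\end{enumerate}
Integral vertices have chains of length $0$, and $\Gamma$ is connected. So every vertex has a chain, and the length changes by at most one along an edge. Thus $m\leqslant d_O(f)$. The chain itself is a path to the integral vertex $K[f_m]$, so $m\geqslant d_O(f)$.
\end{proof}

\begin{cor}\label{loccor}
Let $f=f_0,\dots,f_{m+1}$ be a descending chain with $m\geqslant1$.
\begin{enumerate}
\item[\rm(i)] A primitive partner $g$ of $f$ has depth $m-1$ if and only if $\deg\bar g<\deg\bar f$.
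\item[\rm(ii)] If $Y$ is a variable of $B$ over $O$ and $K[Y]$ is at distance $m$ from $K[f]$, then $\kappa[\bar Y]=\kappa[\bar f_m]$.
\item[\rm(iii)] The plinth ideal of $J(f,\cdot)$ is contained in $\pi B$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Each condition is equivalent to case (c) above.

(ii) Every step of a shortest path from $K[f]$ to $K[Y]$ lowers the depth, so it falls under (c). Hence the reductions of consecutive primitive generators are algebraically dependent. So the variables $\bar Y$ and $\bar f_m$ are algebraically dependent, and they generate the same subalgebra.

(iii) Let $r\in B$ and $J(f,r)\in O[f]$. Then $r=P(f)f_1+Q(f)$ with $P,Q\in K[T]$. The elements $\bar f^{\,i}$ and $\bar f^{\,i}\bar f_1$ have pairwise distinct degrees, so $P\in O[T]$. Now $J(f,r)=P(f)J(f,f_1)$, and $\pi$ divides $J(f,f_1)$ by \eqref{degs}.
\end{proof}

\section{Rank $\mathbf 2$ derivations}\label{rk2}

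For a prime element $p$ of a UFD $R$, we write $d_p(f)$ for the depth of $f$ over $R_{(p)}$. Clearly $d_p(f)\leqslant d_R(f)$. If $f,g\in R[y,z]$ are partners and $p\nmid J(f,g)$, then $d_p(f)=0$ by Lemma~\ref{sat}(ii).

\subsection{Three variables}

\begin{thm}\label{formula}
Let $D$ be an irreducible LND of $B=k[x,y,z]$ of rank $2$, with $\Ker D=k[x,f]$. Then
$$\ulev(D)=2+\max_p d_p(f),$$
where $p$ runs over the primes of $k[x]$. Moreover, the minimum defining $\ulev(D)$ is attained by a chain \eqref{mc} in which all $h_i=1$.
\end{thm}

\begin{proof}
Put $R=k[x]$ and $m=\max_pd_p(f)$. By Theorem~\ref{dg}(iii) and Lemma~\ref{level}, $\ulev(D)=2+d_R(f)\geqslant2+m$.

Choose a partner $g\in B$ of $f$ for which $J(f,g)\in R$ has least degree. As in Lemma~\ref{sat}, $\bar g\notin\kappa[\bar f]$ modulo every prime $p$. Let $p$ be one of the finitely many primes with $d_p(f)\geqslant1$, and let $g_p$ be the second term of a descending chain for $f$ over $R_{(p)}$. Then $g=cg_p+P_p(f)$ with $c\in R_{(p)}^*$ and $P_p\in R_{(p)}[T]$. By the Chinese remainder theorem, there is $P\in R[T]$ with $P\equiv P_p\bmod p$ for all these primes. Put $f_0=f$ and $f_1=g-P(f)$.

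If $d_p(f)\geqslant1$, then $d_p(f_1)=d_p(f)-1$ by Corollary~\ref{loccor}(i). If $d_p(f)=0$, then Lemma~\ref{sat}(i) and $\bar f_1\notin\kappa[\bar f]$ give $R_{(p)}[y,z]=R_{(p)}[f_0,f_1]$, so $d_p(f_1)=0$.

Repeating this step, we obtain $f_0,\dots,f_{m+1}$, where $d_p(f_m)=0$ for all $p$. Then $B=R[f_m,f_{m+1}]$, since this holds locally at every $p$. Hence $d_R(f)\leqslant m$. Finally, Lemma~\ref{sat}(i), applied at every $p$, gives $f_{i-1}=c_if_{i+1}+P_i(f_i)$ with $c_i\in R$ and $P_i\in R[T]$. So no denominators appear in the proof of Lemma~\ref{level}.
\end{proof}

\begin{cor}\label{alg}
There is an algorithm which computes $\ulev(D)$ for an irreducible LND $D$ of $k[x,y,z]$ with $D(x)=0$.
\end{cor}

\begin{proof}
Integration gives $f$ with $D=J(f,\cdot)$. Solve the linear equation $D(g)=1$ in $k(x)[y,z]$, trying larger and larger degrees, and clear denominators. This gives a partner $g$. For a prime $p$ dividing $J(f,g)$, proceed as follows.
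\begin{enumerate}
\item While the top homogeneous part of $\bar g\neq0$ is that of some $\bar c\bar f^{\,j}$, with $c\in k[x]$ and $j\geqslant0$, replace $g$ by $g-cf^j$.
\item If $\bar g=0$, replace $g$ by $g/p$ and return to step 1.
\item If $p\nmid J(f,g)$, stop. Otherwise interchange $f$ and $g$ and return to step 1.
\end{enumerate}
Step 2 lowers the degree of $J(f,g)$, so we always reach step 3, and then $\bar g\notin\kappa[\bar f]$. At that moment $p\nmid J(f,g)$ if and only if $d_p(f)=0$, by Lemma~\ref{sat}. If $d_p(f)\geqslant1$, write $g=cf_1+P(f)$, with $f_1$ taken from a descending chain. Since step 1 has ended, $\bar P$ is constant. So $d_p(g)=d_p(f)-1$ by Corollary~\ref{loccor}(i). Thus the depth of the initial $f$ is the number of interchanges.

If all depths vanish, the proof of Theorem~\ref{formula} shows that $f$ is a variable over $k[x]$, and $\ulev(D)=1$. Otherwise $D$ has no slice, by Corollary~\ref{loccor}(iii), and Theorem~\ref{formula} applies. No factorization is needed. One can take for $p$ the square-free part of $J(f,g)$ and split it by a greatest common divisor whenever a zero divisor appears.
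\end{proof}

By \eqref{degs}, Theorem~\ref{formula} also gives $\ulev(D)\leqslant2+\log_2\deg_{y,z}f$. The following example shows that this bound is sharp at every level.

\begin{ex}\label{all}
Put $s_0=z$, $s_1=y$ and $s_{i+1}=xs_{i-1}-s_i^2$. For $m\geqslant1$, the sequence $s_{m+1},\dots,s_0$ is a descending chain of length $m$ at the prime $x$. At every other prime, $s_{m+1}$ is a variable. Hence $J(s_{m+1},\cdot)$ is an irreducible LND of rank $2$ and of universal level $m+2$.

The pair $(s_{m+1},s_m)$ is the $m$-th iterate of $(y,z)\mapsto(xz-y^2,y)$. For $m=3$ it is the automorphism $\varphi$ of \cite[Question 4.17]{DG}. By \cite[Theorem 4.9]{DG}, its complexity is $3$. So that question and \cite[Question 3.22]{DG} have affirmative answers.
\end{ex}

\subsection{Four or more variables}

Let $n\geqslant4$, $R=k[s,t,v_1,\dots,v_{n-4}]$ and $B=R[y,z]=k^{[n]}$. Put $v=v_1\cdots v_{n-4}$, so that $v=1$ if $n=4$. For $\lambda\in k$, set
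$$p=st-1,\quad q=s+t-2,\quad a=pq,\quad\alpha=1+\lambda(s-1),\quad\beta=p^2,$$
$$g_0=\alpha y+\beta z,\qquad g_1=az+\alpha g_0^2,\qquad g_{i+1}=vg_{i-1}+g_i^2\quad(i\geqslant1).$$

\begin{thm}\label{four}
Let $m\geqslant2$. Then $D_\lambda=J(g_m,\cdot)$ is an irreducible LND of $k^{[n]}$ of rank $2$, and
$$\ulev(D_\lambda)=\begin{cases}m+2&\text{if }\lambda\in\bZ,\\ m+3&\text{if }\lambda\notin\bZ.\end{cases}$$
\end{thm}

\begin{proof}
The sequence $z,g_0,\dots,g_m$ defines a path in $\Gamma$, so $d_R(g_m)\leqslant m+1$. The elements $\alpha$ and $a$ are coprime. So $g_1$ is non-constant modulo every prime of $R$, and from $g_1$ on the degrees of the reductions double. Thus $g_m$ is primitive and $D_\lambda$ is an irreducible LND.

At the primes $p$ and $q$, the sequence $g_m,\dots,g_0,z$ is a descending chain of length $m$. At each $v_i$, the sequence $g_m,\dots,g_0$ is one of length $m-1\geqslant1$. By Corollary~\ref{loccor}(iii), $pqv$ divides every element of $\pl(D_\lambda)$. In particular, the rank is $2$.

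Let $R'\subseteq\Ker D_\lambda$ be generated by $n-2$ members of a coordinate system of $B$. By Theorem~\ref{df}, $D_\lambda$ has a slice over $\Frac(R')$. So $R'$ contains a non-zero element of $\pl(D_\lambda)$. Being factorially closed, $R'$ contains the $n-2$ algebraically independent elements $p,q,v_i$. Both $R$ and $R'$ are algebraically closed in $B$, so $R'=R$. By Lemma~\ref{level}, $\ulev(D_\lambda)=2+d_R(g_m)$, where $d_R(g_m)\in\{m,m+1\}$.

Put $\varepsilon=s-1$, and note that $p\equiv-\varepsilon^2\bmod q$.

{\it Suppose that $d_R(g_m)=m$.} Let $Y$ be a variable of $B$ over $R$ at distance $m$ from $g_m$. Its linear part $\xi y+\eta z$ gives a unimodular row $(\xi,\eta)$. By Corollary~\ref{loccor}(ii), both $p$ and $q$ divide $\alpha\eta-\beta\xi$. Modulo $p$ we get $\eta=0$. So $\xi$ is a unit modulo $p$, that is, $\xi\equiv cs^j$ with $c\in k^*$ and $j\in\bZ$. Modulo $q$, the row $(\alpha,\beta)=(1+\lambda\varepsilon,\varepsilon^4)$ is unimodular, so $\xi\equiv c'\alpha$ with $c'\in k^*$. Modulo $(p,q)=(\varepsilon^2,q)$ we obtain $c(1+j\varepsilon)=c'(1+\lambda\varepsilon)$. Hence $\lambda=j$.

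{\it Suppose that $\lambda\in\bZ$.} We first find a unimodular row $(\xi,\eta)$ and $e\in R$ with $\alpha\eta-\beta\xi=a^2e$. For $\lambda=0$, take $(1,\beta)$ and $e=0$. Otherwise put $c=\lambda^{-4}$ and choose $\mu\in R$ with
$$\mu\equiv-ct^\lambda\bmod p,\qquad\mu\equiv\frac{\varepsilon^4-c}{1+\lambda\varepsilon}\bmod q.$$
This is possible because $t$ is a unit modulo $p$, the fraction is a polynomial, and both expressions equal $-c(1-\lambda\varepsilon)$ modulo $(p,q)$.

Put $\rho=\beta-\mu\alpha$, so that $\rho\equiv c\bmod q$. We check that $\alpha\in(\rho,a^2)$ locally at the maximal ideals containing $a$. If such an ideal contains $q$, then $\rho$ is a unit there. If not, then $q$ and $\mu$ are units, and $\mu\alpha=a^2/q^2-\rho$. So we can write $\alpha=\rho\xi+a^2e$, and the row $(\xi,\eta)=(\xi,1+\mu\xi)$ is as required.

Now put $Y=\xi y+\eta z+aeg_0^2$. Over a residue field in which $ae=0$, this is a non-zero linear form. Over any other residue field, the forms $\xi y+\eta z$ and $g_0$ are linearly independent. In both cases $Y$ is a variable, so it is a variable over $R$ by Theorem~\ref{res}. Since $\alpha Y=\xi g_0+aeg_1$, the vertex $K[Y]$ is equal or adjacent to $K[g_1]$. Hence $d_R(g_m)\leqslant m$.
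\end{proof}

\begin{cor}\label{noalg}
Let $n\geqslant4$. Every integer $l\geqslant3$ is the universal level of an irreducible LND of $k^{[n]}$ of rank $2$. For $k=\bC$, no algorithm computes the universal level of all such LNDs.
\end{cor}

\begin{proof}
The derivation $s\frac{\partial}{\partial y}+y\frac{\partial}{\partial z}$ has level $3$, and $\lambda=0$ gives all higher levels. The coefficients of $D_\lambda$ are polynomials in $\lambda$ over $\bZ$. Run a supposed algorithm on $D_\lambda$, with $\lambda$ transcendental over the field generated by the constants it uses. It stops after finitely many operations and tests. So it gives the same answer for all but finitely many $\lambda\in\bC$, which contradicts Theorem~\ref{four}.
\end{proof}

\begin{rem}\label{turing}
Corollaries~\ref{alg} and~\ref{noalg} answer \cite[Question 3.23]{DG} for algorithms which work over every ground field. We do not decide whether, for $n\geqslant4$, a Turing machine can compute the universal level over the single field $\bQ$.
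\end{rem}

\section{Rank $\mathbf 3$ derivations}\label{rk3}

In this section $B=k[x,y,z]$. A {\it degree function} is a map $\nu\colon B\setminus\{0\}\to\bZ_{\geqslant0}$, extended by $\nu(0)=-\infty$, such that $\nu(bc)=\nu(b)+\nu(c)$ and $\nu(b+c)\leqslant\max\{\nu(b),\nu(c)\}$. Put
$$w(\nu)=\inf\big\{\nu(b_1)+\nu(b_2)+\nu(b_3)-\nu(\Jac(b_1,b_2,b_3))\big\},$$
where the infimum is over all triples with non-zero Jacobian. We call $\nu$ {\it admissible} if $w(\nu)\geqslant0$. The total degree is admissible, with $w=3$.

For an LND $X$, define
$$\nu^X(b)=\max_{j\geqslant0}\nu(X^jb),\qquad e_X(\nu)=\max\Big\{0,\ \sup_{b\neq0}\big(\nu(Xb)-\nu(b)\big)\Big\}.$$
Thus $\nu^X(b)$ is the largest degree of a coefficient of $\exp(tX)(b)\in B[t]$. By Gauss's lemma, $\nu^X$ is a degree function. Clearly $\nu^X\geqslant\nu$ and $e_X(\nu^X)=0$.

We shall apply the operations $\nu\mapsto\nu^D$ and $\nu\mapsto\nu^E$ alternately and show that a relation between $U_D$ and $U_E$ makes this process stop. We begin with two estimates valid for every LND.

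\begin{lem}\label{gain}
If $\nu$ is admissible, then $e_X(\nu)$ is finite and $w(\nu^X)\geqslant w(\nu)+e_X(\nu)$.
\end{lem}

\begin{proof}
Let $\Delta=\Jac(b_1,b_2,b_3)\neq0$ and $S=\sum_i\nu^X(b_i)$. For $c\in B$, Cramer's rule gives
$$X(c)\Delta=X(b_1)\Jac(c,b_2,b_3)+X(b_2)\Jac(b_1,c,b_3)+X(b_3)\Jac(b_1,b_2,c).$$
So $\nu(Xc)-\nu(c)\leqslant S-w(\nu)-\nu(\Delta)$ for $c\neq0$. The right-hand side is non-negative, since $\nu\leqslant\nu^X$. Hence $e_X(\nu)$ is finite and
\begin{equation}\label{jac}
\nu(\Delta)\leqslant S-w(\nu)-e_X(\nu).
\end{equation}
The automorphism $\exp(tX)$ has Jacobian determinant $1$. So $X^j\Delta$ is a $\bQ$-linear combination of the elements $\Jac(X^{j_1}b_1,X^{j_2}b_2,X^{j_3}b_3)$. Apply \eqref{jac} to each of them and use $\nu^X(X^ib)\leqslant\nu^X(b)$. This gives $\nu^X(\Delta)\leqslant S-w(\nu)-e_X(\nu)$.
\end{proof}

\begin{lem}\label{cost}
Let $\nu$ be admissible, $u\in U_X\setminus\{\mathrm{id}\}$, $h\in B\setminus\{0\}$ and $H=h\cdot u(h)$. Then
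$$2\big(\nu^X(H)-\nu(H)\big)\leqslant e_X(\nu)\deg_XH.$$
\end{lem}

\begin{proof}
Write $u=\exp(\gamma X)$, $m=\deg_Xh$ and $e=e_X(\nu)$. Extend $\nu$ to an algebraic closure of $\Frac(B)$, with rational values, and factor
$$P(t)=\exp(tX)(h)=c\prod_{i=1}^m(t-\alpha_i).$$
We have $P(0)=h$ and $\exp(tX)(u(h))=P(t+\gamma)$. So $\deg_XH=2m$, and Gauss's lemma gives
$$\nu^X(H)-\nu(H)=\sum_{i=1}^m\Big(\max\{0,-\nu(\alpha_i)\}+\max\{0,-\nu(\alpha_i-\gamma)\}\Big).$$
Since $\nu(X^jh)\leqslant\nu(h)+je$, the constant term of $P$ strictly dominates in $P(\alpha)$ whenever $\nu(\alpha)<-e$. Hence $\nu(\alpha_i)\geqslant-e$. The same argument for $u(h)$ gives $\nu(\alpha_i-\gamma)\geqslant-e$. As $\nu(\gamma)\geqslant0$, the numbers $\nu(\alpha_i)$ and $\nu(\alpha_i-\gamma)$ cannot both be negative. So each summand is at most $e$.
\end{proof}

For maximal LNDs there is a lower bound with the same factor $2$. It comes from the following divisibility.

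\begin{lem}\label{div}
Let $D$ be an LND of $B$ with kernel $A$ and $\pl(D)=aA$. If $\deg_Dh=m$, then $a^m$ divides $(D^mh)^2$ in $A$.
\end{lem}

\begin{proof}
Choose $r\in B$ with $D(r)=a$. Let $p$ be a prime factor of $a$ in $A$, of multiplicity $e$. Since $A$ is factorially closed, $p$ is prime in $B$ and $pB\cap A=pA$. So $\kappa=\Frac(A/pA)$ is a subfield of $\Frac(B/pB)$.

The class $\bar r$ does not lie in $\kappa$. Otherwise $cr-b\in pB$ for some $b,c\in A$ with $p\nmid c$. Then $ca/p=D((cr-b)/p)$ would lie in $aA$, which is false.

Write $h=p^{-j}P(r)$, where $j\in\bZ$ and $P\in A_{(p)}[T]$ has degree $m$ and non-zero reduction $\bar P\in\kappa[T]$. Since $D^ih=p^{-j}a^iP^{(i)}(r)$ lies in $B$, we have $\bar P^{(i)}(\bar r)=0$ whenever $ie<j$. So if $j>0$, then $\bar r$ is a root of $\bar P$ of multiplicity at least $j/e$. It has at least two conjugates over $\kappa$, whence $m\geqslant2j/e$. This inequality is trivial for $j\leqslant0$. Therefore the order of $D^mh$ at $p$ is at least $me-j\geqslant me/2$.
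\end{proof}

\begin{lem}\label{lower}
Let $D$ be a maximal LND, and let $\nu$ be admissible with $e_D(\nu)=0$. Then $2\nu(h)\geqslant w(\nu)\deg_Dh$ for all $h\in B\setminus\{0\}$.
\end{lem}

\begin{proof}
Write $A=k[f,g]$ and $D=dD_0$ as in Theorem~\ref{three}. Let $\pl(D_0)=a_0A$. Then $a=da_0$ generates $\pl(D)$. Let $\delta\geqslant0$ be the least value of $\nu(c)-\nu(Dc)$ on $B\setminus A$, and fix $c$ attaining it.

Let $\{\cdot,\cdot\}$ be the Jacobian on $A$ with respect to $f,g$. For $b\in A$ we have $\{a,b\}D(c)=d\Jac(a,b,c)$. Hence
$$\nu(\{a,b\})\leqslant\nu(b)+\nu(da)+\delta-w(\nu).$$
Suppose that $\nu(da)+\delta<w(\nu)$. Then the derivation $\{a,\cdot\}$ of $A$ strictly lowers $\nu$, so it is locally nilpotent. Either $a\in k$, or this derivation is non-zero and kills $a$. By Theorem~\ref{rent}, $a$ is in both cases a polynomial in a variable of $A$. This contradicts Theorem~\ref{dg}(i).

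So $\nu(da)+\delta\geqslant w(\nu)$. Let $m=\deg_Dh$. By Lemma~\ref{div} applied to $D_0$, the element $(D^mh)^2=d^{2m}(D_0^mh)^2$ is divisible by $(da)^m$. Therefore
$$2\nu(h)\geqslant2\nu(D^mh)+2m\delta\geqslant m\big(\nu(da)+2\delta\big)\geqslant m\,w(\nu).$$
\end{proof}

The next lemma will show that the alternating process cannot stop.

\begin{lem}\label{infinite}
Two non-equivalent maximal LNDs $D$ and $E$ cannot both preserve a finite-dimensional subspace $V\subseteq B$ containing $x,y,z$.
\end{lem}

\begin{proof}
Suppose that they do. The Lie algebra $\mathfrak g$ generated by $D$ and $E$ embeds in $\mathfrak{gl}(V)$ and acts locally finitely on $B$. We claim that $D$ belongs to an $\mathfrak{sl}_2$-triple in $\mathfrak g$.

Let $\mathfrak n$ be the ideal of elements acting by zero on all composition factors of $V$. Its elements are nilpotent on $V$, hence locally nilpotent on $B$. If $\mathfrak n=0$, then $\mathfrak g$ has a faithful completely reducible module on which $D$ is nilpotent. The claim is then the Jacobson--Morozov theorem \cite[Chapter III, Theorem 17]{Ja}.

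If $\mathfrak n\neq0$, then $\mathfrak n$ is nilpotent, and its centre $\mathfrak z$ is a non-zero ideal of $\mathfrak g$. The nilpotent operator $\ad D$ kills some non-zero $Z\in\mathfrak z$. By maximality, $D=\gamma Z$ with $\gamma\in\Frac(B)$ and $Z(\gamma)=0$. Likewise $E=\gamma'Z'$ with $Z'\in\mathfrak z$ and $Z'(\gamma')=0$. Put $\lambda=Z'(\gamma)$ and $\lambda'=Z(\gamma')$. The derivations $[Z',D]=\lambda Z$ and $[Z,E]=\lambda'Z'$ lie in $\mathfrak z$, and they are non-zero by maximality. As $\mathfrak z$ is abelian, both $Z$ and $Z'$ kill $\lambda$ and $\lambda'$. For $S=[D,E]=\gamma\lambda'Z'-\gamma'\lambda Z$ we compute
$$[S,D]=2\lambda\lambda'D,\qquad[S,E]=-2\lambda\lambda'E.$$
Thus $(2\lambda\lambda')^jD=(\ad S)^jD\in\mathfrak g$ for all $j$. So $\lambda\lambda'$ is algebraic over $k$ and hence lies in $k^*$. This proves the claim.

By the representation theory of $\mathfrak{sl}_2$, the algebra $A=\Ker D$ is graded by highest weights, $A=\bigoplus_{i\geqslant0}A_i$, and $\pl(D)=\bigoplus_{i>0}A_i$. This ideal is principal, and its generator $a$ is homogeneous of positive weight. Induction on the weight gives $A=A_0[a]=A_0^{[1]}$. By Theorem~\ref{rent} applied to $\frac{\partial}{\partial a}$, we have $A_0=k^{[1]}$. So $a$ is a variable of $A$, which contradicts Theorem~\ref{dg}(i).
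\end{proof}

We can now prove the main result.

\begin{thm}\label{free}
Let $D$ and $E$ be non-equivalent maximal LNDs of $B=k^{[3]}$. Then the natural homomorphism $U_D*U_E\to\Aut(B)$ is injective. In particular, this holds for any two non-equivalent LNDs of rank $3$.
\end{thm}

\begin{proof}
Suppose that the kernel is non-trivial. It meets neither factor non-trivially. After a conjugation we obtain a relation $u_{2l}\circ\dots\circ u_1=\mathrm{id}$ with $l\geqslant1$, where $u_i\in U_D\setminus\{\mathrm{id}\}$ for odd $i$ and $u_i\in U_E\setminus\{\mathrm{id}\}$ for even $i$.

The kernels of $D$ and $E$ are distinct, algebraically closed in $B$, and of transcendence degree $2$. So there is $h_0\in\Ker D\setminus\Ker E$. Put $h_i=u_i(h_{i-1})$ and $H=h_1\cdots h_{2l}$. Since $h_{2l}=h_0$, the factors can be paired in two ways:
$$H=\prod_{i\text{ odd}}h_{i-1}\,u_i(h_{i-1})=\prod_{i\text{ even}}h_{i-1}\,u_i(h_{i-1}).$$
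Put $N_X=\deg_XH$. By Lemmas~\ref{cost} and~\ref{gain}, for $X\in\{D,E\}$ and every admissible $\nu$,
\begin{equation}\label{step}
2\nu^X(H)-2\nu(H)\leqslant N_X\big(w(\nu^X)-w(\nu)\big).
\end{equation}

Let $X_j=D$ for even $j$ and $X_j=E$ for odd $j$. Let $\nu_0$ be the total degree and $\nu_{j+1}=\nu_j^{X_j}$. By Lemma~\ref{gain}, all $\nu_j$ are admissible and the integers $w_j=w(\nu_j)$ do not decrease. Put $N=\max\{N_D,N_E\}$ and $T_j=2\nu_j(H)-Nw_j$. By \eqref{step},
\begin{equation}\label{mono}
T_{j+1}\leqslant T_j-(N-N_{X_j})(w_{j+1}-w_j).
\end{equation}
Whenever $N_{X_j}=N$, we have
\begin{equation}\label{sum}
T_{j+1}=\sum_{i=1}^{2l}\big(2\nu_{j+1}(h_i)-w_{j+1}\deg_{X_j}h_i\big),
\end{equation}
and every summand is non-negative by Lemma~\ref{lower}. So $(T_j)$ is a non-increasing sequence of non-negative integers, and it is eventually constant.

We claim that $w_{j+1}=w_j$ for some $j\geqslant1$. If $N_D\neq N_E$, this follows from \eqref{mono} for any large $j$ with $N_{X_j}<N$. Let $N_D=N_E$. For even $j$, the summand of \eqref{sum} belonging to $h_{2l}=h_0\in\Ker D$ gives $2\nu_{j+1}(h_0)\leqslant T_0$. Since $\nu_j\leqslant\nu_{j+1}$, this bound holds for all $j$. For odd $j$, Lemma~\ref{lower} and $\deg_Eh_0\geqslant1$ now give $w_{j+1}\leqslant2\nu_{j+1}(h_0)\leqslant T_0$. So $(w_j)$ is bounded, and the claim follows.

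For such $j$, Lemma~\ref{gain} gives $e_{X_j}(\nu_j)=0$, while $e_{X_{j-1}}(\nu_j)=0$ by construction. So both $D$ and $E$ preserve $V=\{b\in B\mid\nu_j(b)\leqslant M\}$ for every $M$. This space is finite-dimensional because $\nu_j\geqslant\nu_0$, and it contains $x,y,z$ for large $M$. This contradicts Lemma~\ref{infinite}.

The last assertion of the theorem follows from Theorem~\ref{dg}(ii).
\end{proof}

\begin{cor}\label{char}
For an irreducible LND $D$ of $k^{[3]}$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $D$ has rank $3$;
\item[\rm(ii)] for every LND $E$ not equivalent to $D$, the groups $U_D$ and $\exp(E)U_D\exp(-E)$ generate their free product;
\item[\rm(iii)] for every LND $E$ not equivalent to $D$, the elements $\exp(D)$ and $\exp(E)\exp(D)\exp(-E)$ freely generate a free group of rank two.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (i), and put $D'=\exp(E)D\exp(-E)$. This is an irreducible LND of rank $3$. By Theorem~\ref{free}, (ii) follows once we know that $D'$ is not equivalent to $D$. Otherwise $D'=\lambda D$ with $\lambda\in k^*$, by Theorem~\ref{three}(ii). Now $D'=\exp(\ad E)(D)$, and $(\ad E)^jD=0$ for large $j$, as one sees on $x,y,z$. So $\exp(\ad E)$ is unipotent on the span of the derivations $(\ad E)^jD$. This forces $\lambda=1$ and $[E,D]=0$, contrary to Theorem~\ref{dg}(ii).

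Clearly (ii) implies (iii). Finally, (iii) implies that $D$ is maximal, so (i) follows from Theorem~\ref{dg}(ii).
\end{proof}

\begin{rem}
Every equivalence class contains maximal LNDs: if $\Ker D=k[f,g]$, then $fgD$ is maximal by Theorem~\ref{dg}(i). In Theorem~\ref{free} it is not enough that only one of the two derivations be maximal. Indeed, $xy\frac{\partial}{\partial z}$ is maximal, but together with $\frac{\partial}{\partial x}$ it generates a Heisenberg algebra.
\end{rem}

By Corollary~\ref{char}, a derivation of rank $3$ cannot behave in this way. We have not been able to settle the following stronger statement.

\begin{que}\label{open}
Let $D$ be an LND of $k^{[3]}$ of rank $3$. Do $U_D$ and $U_E$ generate their free product for every non-equivalent LND $E$, including those which are not maximal?
\end{que}

\end{document}
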